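\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\BP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RH}{\mathrm H}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\RL}{\mathrm L}
\newcommand{\RZ}{\mathrm Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\Cd}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fS}{\mathfrak S}
\newcommand{\gen}{\mathrm{gen}}
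\newcommand{\hot}{\,\widehat\otimes\,}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Non-generic modular symbols]{Archimedean period relations and modular symbols for non-generic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the archimedean period relations for $\GL(n)\times\GL(n)$ and $\GL(n)\times\GL(n-1)$ from generic to arbitrary irreducible cohomological representations. Over the complex field we decide exactly when the modular symbol is nonzero, provided that one of the two representations is generic or essentially unitary. The other representation is arbitrary. The answer shows that the non-vanishing hypothesis fails for general irreducible representations, for instance on $\GL(4)\times\GL(3)$. The proof uses weights in intersection cohomology.
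\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A cohomological treatment of Rankin-Selberg L-values needs two facts at an infinite place. The local modular symbol must be nonzero, and its dependence on the coefficient system must be known. These facts are called the non-vanishing hypothesis and the archimedean period relation.

Let $\K$ be $\R$ or $\C$, let $n\geq 2$, and let $n'\in\{n,n-1\}$. For essentially tempered representations of $\GL_n(\K)\times\GL_{n-1}(\K)$, the non-vanishing is due to Sun \cite{Sun} and the period relation to Li, Liu and Sun \cite{LLS}. Dong and Xue \cite{DX} studied the non-vanishing for $\GL_n(\C)\times\GL_n(\C)$. Jin, Liu and Sun \cite[Theorem 1.6]{JLS} proved both statements for all generic cohomological representations. For $\K=\C$ the symbols have been evaluated by Hara, Miyazaki and Namikawa \cite{HMN} and by Jin and Tian \cite{JT}, again for generic representations.

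In this article we drop genericity. The period relation survives in full, with an explicit correction to the constant (Theorem \ref{thmA}). One would then hope that every nonzero invariant functional has a nonzero modular symbol. This is false. For $\K=\C$ we give a topological criterion valid for all pairs of representations (Theorem \ref{thmC}), and we turn it into a complete list when one member of the pair is generic or essentially unitary (Theorem \ref{thmB}).

Several ingredients have precedents. Kobayashi and Speh \cite{KS}, building on their work with Harris, proved that branching multiplicities for real forms of $(\GL_n,\GL_{n-1})$ are stable under translation. Theorem \ref{thmA}(a) is a statement of this type. Chan \cite{Ch1,Ch2} studied multiplicity one for standard modules and found the $p$-adic branching law for all irreducible representations. Januszewski \cite{Jan} restricts $\Cd$-modules to the open orbit in order to study invariant functionals on tempered representations.

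The following subsections set up the statements. Notation that is not explained is that of \cite{JLS}.

\subsection{Cohomological representations}

Let $\mu\in(\Z^k)^{\mathcal E_\K}$ be dominant, where $\mathcal E_\K$ is the set of continuous embeddings $\K\to\C$. Let $F_\mu$ be the algebraic representation of highest weight $\mu$, with highest weight vector $v_\mu$. Let $\pi_\mu$ be \emph{any} irreducible Casselman-Wallach representation of $\GL_k(\K)$ such that
\[
\RH^*_{\rm ct}(\R_+^\times\backslash\GL_k(\K)^0;F_\mu^\vee\otimes\pi_\mu)\neq0 .
\]
Let $S_\mu$ be the standard module with Langlands quotient $\pi_\mu$. It has a Whittaker functional $\lambda_\mu$, unique up to a scalar, which vanishes on no nonzero subrepresentation \cite[Section 2]{J09}. Hence $S_\mu$ has a unique irreducible subrepresentation $\pi_\mu^\gen$, which is generic. It is again cohomological (Section \ref{sec:pfA}).

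Tensoring with $F_\mu^\vee$ and taking the summand of trivial infinitesimal character turns $\pi_\mu$, $S_\mu$, $\pi_\mu^\gen$ into representations $\pi_0$, $S_0$, $\pi_0^\gen$ of the same kinds. Write $\jmath_\mu$ for the inclusions of these summands, and equip $S_0$ with the Whittaker functional $(v_\mu\otimes\lambda_\mu)\circ\jmath_\mu$. On $\pi_0^\gen$ this is the normalization of \cite[Proposition 1.1]{JLS}.

\subsection{Rankin-Selberg integrals}

Take such representations $\pi_\mu$ of $\GL_n(\K)$ and $\pi'_\nu$ of $\GL_{n'}(\K)$, with Whittaker functionals for conjugate characters. Put $\xi:=(\mu,\nu)$, and let $\chi$ be an algebraic character of $\K^\times$, also viewed as a character of $H:=\GL_{n'}(\K)$.

If $n'=n-1$, put $G:=\GL_n(\K)\times\GL_{n-1}(\K)$ and
\[
\Pi:=\pi_\mu\hot(\pi'_\nu\otimes\chi),\quad \Sigma:=S_\mu\hot(S'_\nu\otimes\chi),\quad F:=F_\mu\otimes F_\nu\otimes F_\chi .
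\]

If $n'=n$, let $\eta$ be the product of the two central characters. Let $I_{\eta,\chi}$ be the degenerate principal series of \cite[Section 1.2]{JLS}, and $F_{\eta,\chi}$ the algebraic representation with the same infinitesimal character. As in \cite{JLS} we consider two cases.
\begin{itemize}
\item Case $(-)$: $\eta\chi^n$ is a product of non-positive powers of the embeddings of $\K$.
\item Case $(\pm)$: $\K=\C$ and $\eta\chi^n=\iota^a\bar\iota^{\,b}$ with $a\leq0$ and $b\geq n$.
\end{itemize}
Let $\tau$ be the image of the normalized Tate integral $\mathcal S(\K^{1\times n})\otimes\chi\to I_{\eta,\chi}$. It is irreducible. It is finite-dimensional in Case $(-)$ and equals $I_{\eta,\chi}$ in Case $(\pm)$ \cite[Proposition 2.1]{JLS}. Put $G:=\GL_n(\K)^3$ and
\[
\Pi:=\pi_\mu\hot\pi'_\nu\hot\tau,\quad \Sigma:=S_\mu\hot S'_\nu\hot(\mathcal S(\K^{1\times n})\otimes\chi),\quad F:=F_\mu\otimes F_\nu\otimes F_{\eta,\chi}.
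\]

In all cases $H$ is embedded diagonally in $G$, and $\Pi$ is a quotient of $\Sigma$. We assume that $\chi$ is balanced, that is, $F^H\neq0$. Let $\phi\in F^H$ be the generator of \cite[Proposition 1.4]{JLS}. A subscript $0$ marks the objects built from $\pi_0$, $\pi'_0$ and the character $\chi_0$ of \cite{JLS}. Here $\chi_0=\bar\iota$ in Case $(\pm)$, and $\chi_0^2=1$ otherwise. The maps $\jmath_\mu$, $\jmath_\nu$, together with that of \cite[Proposition 1.2]{JLS} if $n'=n$, give $\jmath:\Pi_0\to F^\vee\otimes\Pi$. It induces an isomorphism on cohomology.

The Rankin-Selberg integral on $\Sigma$ is
\[
\RZ(s):=\int_{\mathrm N_{n'}(\K)\backslash H}\lambda_\mu(g.f)\,\lambda'_\nu(g.f')\,\Phi([0\cdots0\ 1]g)\,\chi(g)\,|\det g|_\K^s\,\mathrm dg,
\]
with $\Phi$ omitted if $n'=n-1$. Put $\RL(s,\Pi):=\RL(s+\frac{n-n'}2,\pi_\mu\times\pi'_\nu\times\chi)$. By \cite[Theorems 2.3 and 2.6]{J09}, $\RZ(s)/\RL(s,\Pi)$ is an entire family of continuous functionals, none of which is zero. Its value at $s=0$ is denoted by $\RZ^\circ\in\Hom_H(\Sigma,\C)$.

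\subsection{Archimedean modular symbols and period relations}

Let $\bar G$ and $\bar H$ be the identity components of $G$ and $H$, with each factor divided by $\R_+^\times$ when $n'=n$. Let $d$ be the dimension of the symmetric space of $\bar H$. Fix a measure and an orientation, so that $\RH^d_{\rm ct}(\bar H;\C)=\C$. The \emph{modular symbol} of $\Lambda\in\Hom_H(\Pi,\C)$ is
\[
\wp(\Lambda):\RH^d_{\rm ct}(\bar G;F^\vee\otimes\Pi)\xrightarrow{\rm res}\RH^d_{\rm ct}(\bar H;F^\vee\otimes\Pi)\xrightarrow{\phi\otimes\Lambda}\C .
\]
If $\RZ^\circ$ factors through $\Pi$, put $\wp_\Pi:=\wp(\RZ^\circ)$. Otherwise put $\wp_\Pi:=0$.

When $\pi_\mu$ and $\pi'_\nu$ are generic, the symbol $\wp_{\xi,\chi}$ of \cite{JLS} is the restriction of $\wp_\Pi$ to one K\"unneth component. The main theorem of \cite{JLS} states that
\begin{equation}\label{eq:JLS}
\wp_{\xi_0,\chi_0}=\Omega_{\xi,\chi}\cdot\wp_{\xi,\chi}\circ\jmath\neq0
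\end{equation}
for the explicit constant $\Omega_{\xi,\chi}$ given in \cite[Theorem 1.6]{JLS}. It is a fourth root of unity outside Case $(-)$. Let $\Pi^\gen$ be obtained from $\Pi$ by replacing $\pi_\mu,\pi'_\nu$ with $\pi_\mu^\gen,\pi_\nu'^{\,\gen}$, and put
\[
g_\Pi(s):=\frac{\RL(s,\Pi)\cdot\RL(s,\Pi_0^\gen)}{\RL(s,\Pi_0)\cdot\RL(s,\Pi^\gen)} .
\]

\begin{thm}\label{thmA}
Let $\K$ be $\R$ or $\C$, and let $\pi_\mu$, $\pi'_\nu$ be arbitrary irreducible cohomological representations.
\begin{itemize}
\item[(a)] The map $\Lambda\mapsto\Lambda_0:=(\phi\otimes\Lambda)\circ\jmath$ is an isomorphism from $\Hom_H(\Pi,\C)$ onto $\Hom_H(\Pi_0,\C)$, and $\wp(\Lambda_0)=\wp(\Lambda)\circ\jmath$.
\item[(b)] The function $g_\Pi$ is holomorphic and nonzero at $s=0$. If $\RZ^\circ$ factors through $\Pi$, then $\RZ_0^\circ$ factors through $\Pi_0$, and
\[
\wp_{\Pi_0}=\Omega_{\xi,\chi}\cdot g_\Pi(0)\cdot\wp_\Pi\circ\jmath .
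\]
\item[(c)] In Case $(-)$, a nonzero $\Lambda$ exists if and only if $\pi'_0\otimes\chi_0\cong\pi_0^\vee$, and then $\wp(\Lambda)\neq0$.
\end{itemize}
\end{thm}

\subsection{Non-vanishing}\label{sec:nv}

Let $\K=\C$, and suppose that we are in Case $n'=n-1$ or Case $(\pm)$. Put $\tilde\mu_i^\iota:=\mu_i^\iota+\frac{k+1}2-i$. For $u\in\fS_k$, let $\pi_{\mu,u}$ be the Langlands subquotient of the principal series of $\GL_k(\C)$ induced from the characters
\[
\iota^{\tilde\mu_i^\iota}\,\bar\iota^{\,\tilde\mu^{\bar\iota}_{k+1-u(i)}},\qquad 1\leq i\leq k .
\]
These $k!$ representations are the irreducible $F_\mu$-cohomological representations. The generic one has $u=1$. Call $u$ \emph{parabolic} if it is the longest element of a standard parabolic subgroup of $\fS_k$. This holds if $\pi_{\mu,u}$ is generic, and by \cite{En} it holds if $\pi_{\mu,u}$ is essentially unitary.

Let $\pi_\mu=\pi_{\mu,u}$ and $\pi'_\nu=\pi_{\nu,u'}$, and put $u'(n):=n$ if $n'=n-1$. Interleave $u$ and $u'$ into a permutation $w\in\fS_{2n}$ by
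\[
w(2i):=2u(i),\qquad w(2n+1-2k):=2n+1-2u'(k).
\]
The parity-preserving permutations form a Coxeter group $W\cong\fS_n\times\fS_n$ with simple reflections $\sigma_t:=(t\ \ t+2)$, $1\leq t\leq2n-2$. Let $l(w)=l(u)+l(u')$ be the length of $w$. Let $\mathrm{supp}(w)$ be the set of $t$ such that $\sigma_t$ occurs in a reduced word of $w$.

\begin{dfn}
For an interval $I=[p,q]\subset[1,2n-2]$ of odd cardinality, let $w_I$ be the reversal of $[p,q+2]$. It is the longest element of $\langle\sigma_t:t\in I\rangle$. We call $w$ \emph{segmental} if $w=w_{I_1}\cdots w_{I_r}$, where $r\geq0$ and $I_1,\dots,I_r$ are pairwise disjoint, pairwise non-adjacent intervals of odd cardinality, taken in any order.
\end{dfn}

\begin{thm}\label{thmB}
Under the assumptions of this subsection, every element of $\Hom_H(\Pi,\C)$ is a multiple of $\RZ^\circ$, and the following hold.
\begin{itemize}
\item[(a)] If $w$ is segmental, then $\wp_\Pi\neq0$.
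\item[(b)] Suppose that $u$ or $u'$ is parabolic; for example, one of $\pi_\mu$, $\pi'_\nu$ is generic or essentially unitary. Then $\wp_\Pi\neq0$ if and only if $w$ is segmental.
\item[(c)] Suppose that one of $u,u'$ is $1$, and call the other $y$. Then $\Hom_H(\Pi,\C)\neq0$ if and only if $y$ avoids the pattern $321$, while $\wp_\Pi\neq0$ if and only if $y$ avoids both $321$ and $3412$.
\item[(d)] If $n'=n-1$, then for every $u'$ there is a $u$ such that $\wp_\Pi\neq0$.
\end{itemize}
\end{thm}

The non-vanishing theorem of \cite{JLS} corresponds to $w=1$. In (c), with $y\in\fS_k$, a Catalan number $1,2,5,14,42,\dots$ of representations carry a functional. Only a Fibonacci number $1,2,5,13,34,\dots$ of them have a nonzero symbol. For example, take trivial coefficients, let $\pi'_0$ be the tempered representation of $\GL_3(\C)$, and let $\pi_0$ be the representation of $\GL_4(\C)$ with Langlands parameter
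\[
\iota^{3/2}\bar\iota^{\,1/2}\oplus\iota^{1/2}\bar\iota^{\,3/2}\oplus\iota^{-1/2}\bar\iota^{\,-3/2}\oplus\iota^{-3/2}\bar\iota^{\,-1/2}.
\]
Then $\RZ^\circ$ is a nonzero functional on $\pi_0\hot\pi'_0$, and its modular symbol vanishes in every bidegree.

Theorem \ref{thmB} rests on a criterion valid for all $w$. Put
\begin{align*}
m(w)&:=\#\{(i,k): i+k>n\geq u(i)+u'(k)\},\\
b(w)&:=\#\{i\in[1,n]:\{2i-2,2i-1\}\cap\mathrm{supp}(w)\neq\emptyset\}.
\end{align*}
We will see that $m(w)$ is the order of the pole of $\RL(s,\Pi)$ at $s=0$. Let $B\subset\GL_n(\C)$ be the upper triangular subgroup, $w_n$ the anti-diagonal permutation matrix, and $v:={}^t(1,\dots,1)$. Define
\[
\widehat X_w:=\overline{BuB}\times w_n\overline{Bu'B}\,w_n,\qquad Y_w:=\{(g,g)\in\widehat X_w: gv=v\}.
\]
Intersection cohomology is normalized to start in degree $0$.

\begin{thm}\label{thmC}
Under the assumptions of this subsection, let $w$ be arbitrary and put $l:=l(w)$.
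\begin{itemize}
\item[(a)] The mixed Hodge structure $\IH^l(Y_w)$ is $\Q(-m(w))$ if $\Hom_H(\Pi,\C)\neq0$, and is zero otherwise. One has $\wp_\Pi\neq0$ if and only if the restriction map $\IH^l(\widehat X_w)\to\IH^l(Y_w)$ is nonzero.
\item[(b)] If $\wp_\Pi\neq0$, then $2m(w)-l(w)\leq b(w)$.
\end{itemize}
\end{thm}

\begin{rmk}
We do not obtain an explicit list when neither $u$ nor $u'$ is parabolic. The pairs constructed for Theorem \ref{thmB}(d) need not be segmental. For $\K=\R$ and $n'=n-1$ we prove the period relation but do not classify the nonzero symbols.
\end{rmk}

\section{Translations and period relations}

In this section we prove Theorem \ref{thmA}.

\subsection{Multiplication by an invariant section}

Let $\bG\supset\bH$ be the complex algebraic groups $\GL_n\times\GL_{n-1}\supset\GL_{n-1}$ or $\GL_n^3\supset\GL_n$, with Lie algebras $\g\supset\h$. Write $\CB_k$ for the flag variety of $\GL_k$. Let $\CB$ be $\CB_n\times\CB_{n-1}$ or $\CB_n\times\CB_n\times\BP$ respectively, where $\BP$ is the projective space or its dual.

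\begin{lem}\label{lem:tr}
Let $\CL$ be a globally generated $\bG$-equivariant line bundle on $\CB$ with an $\bH$-invariant section $\phi\neq0$. For every quasi-coherent $\Cd_\CB$-module $\CM$, multiplication by $\phi$,
\[
\alpha:M:=\Gamma(\CM)\to M':=\Gamma(\CL\otimes\CM),
\]
induces isomorphisms on $\h$-invariants and on $\h$-coinvariants.
\end{lem}

\begin{proof}
By \cite{BB81}, $\CM\mapsto M$ and $\CM\mapsto M'$ are equivalences onto the categories of modules over $\Gamma(\Cd)$ and $\Gamma(\Cd_\CL)$. Moreover, multiplication identifies $M'$ with the summand of $\Gamma(\CL)\otimes M$ having the infinitesimal character of $\Gamma(\CL)$. Choose an $\bH$-invariant functional $\phi^*$ on $\Gamma(\CL)$ with $\phi^*(\phi)=1$. Contraction with $\phi^*$ is an $\h$-map $\alpha':M'\to M$, natural in $\CM$.

We claim that $\alpha'\alpha$ and $\alpha\alpha'$ induce the identity on invariants and coinvariants. For $\CM=\CO$ they fix $1$ and $\phi$ respectively. So it suffices to show that, for $A=\Gamma(\Cd)$ or $\Gamma(\Cd_\CL)$, every natural endomorphism of these two functors on $A$-modules is a scalar. Such endomorphisms are given by $(A/A\h)^{\bH}$ and $(A/\h A)^{\bH}$. As $\bH$ is reductive, it is enough to show that the ring $\mathrm{gr}A/(\h)$ has only constant invariants.

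If $n'=n-1$, then $\mathrm{gr}A$ is the ring of functions on pairs $(X,X')$ of nilpotent matrices. The ideal $(\h)$ says that $-X'$ is the upper left corner of $X$. The $\GL_{n-1}$-invariants of a matrix $X$ are generated by the coefficients of the characteristic polynomials of $X$ and of this corner.

If $n'=n$, then $\mathrm{gr}A$ is the ring of functions on nilpotent triples $(X,X',ab)$, with $a$ a column and $b$ a row. The ideal $(\h)$ says that $-X'=X+ab$. The $\GL_n$-invariants of $(X,a,b)$ are generated by the $\mathrm{tr}X^r$ and $bX^ra$, hence by the coefficients of the characteristic polynomials of $X$ and $X+ab$.

In both cases the generators vanish in $\mathrm{gr}A/(\h)$, as required.
\end{proof}

\subsection{Generic uniqueness}

\begin{lem}\label{lem:un}
For all but countably many $s\in\C$, the space $\Hom_H(\Sigma_0\otimes|\det|_\K^s,\C)$ has dimension at most one.
\end{lem}

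\begin{proof}
Standard modules are quotients of principal series. For $n'=n$, a functional is therefore an equivariant tempered distribution on the space of triples consisting of two flags and a vector $x\in\K^n$. There are finitely many orbits, and exactly one is open.

At a point outside the open orbit, there is a basis adapted to both flags in which some coordinate of $x$ vanishes. This is clear if the flags are opposite. If they are not, a root subgroup fixes both flags and can be used to clear a coordinate. Scaling the corresponding basis vector gives a copy of $\K^\times$ in the stabilizer, on which $\det$ is the identity. It has countably many weights on the symmetric algebra of the normal space. By Bruhat theory, the non-open orbits thus contribute for only countably many $s$. The open orbit contributes at most one dimension.

For $n'=n-1$ the same argument applies. Indeed, the stabilizers are those of the triples in which the second flag contains $\K^{n-1}$ and $x$ is the last basis vector.
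\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{sec:pfA}

We first check that $\pi_\mu^\gen$ is cohomological. For $\K=\C$ there is only one generic representation with its infinitesimal character. For $\K=\R$, the representation $\pi_\mu$ lies in the block of $F_\mu$ or of $F_\mu\otimes\mathrm{sgn}$. So does $\pi_\mu^\gen$, because $S_\mu$ is indecomposable. Each of these blocks contains a generic cohomological representation \cite[Section 1.1]{JLS}. It contains no other generic one, since Vogan duality \cite{Vo82} matches its generic members with the finite-dimensional members of a block of a connected group $\mathrm U(p,q)$.

(a) Let $\check\jmath:F\otimes\Pi_0\to\Pi$ be adjoint to $\jmath$. It identifies $\Pi$ with the summand of $F\otimes\Pi_0$ having the infinitesimal character of $F$. Put $\alpha:=\check\jmath(\phi\otimes\cdot)$, so that $\Lambda_0=\Lambda\circ\alpha$.

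The complexified Lie algebra of $G$ has one copy of $\g$ for each embedding of $\K$. For each copy, $\Pi_0$ is a $\Gamma(\Cd_\CB)$-module, and the corresponding factor of $F$ is of the form $\Gamma(\CL)$. Here $\BP$ is the space of lines of row vectors, except for $\bar\iota$ in Case $(\pm)$, where the Fourier transform replaces it by its dual. Apply the proof of Lemma \ref{lem:tr} to each copy in turn. It gives a continuous $H$-map $\alpha':\Pi\to\Pi_0$ that is inverse to $\alpha$ on coinvariants. Hence $\Lambda\mapsto\Lambda_0$ is bijective. The formula for $\wp(\Lambda_0)$ follows from the naturality of restriction.

(b) The factor $\RL(s,\Pi)$ is a product of Tate factors $\RL(s,\omega)$ over $\R$ or $\C$. Such a factor has a pole at $0$ exactly when $\omega^{-1}$ is a monomial $x^r$ or $z^r\bar z^{r'}$ with non-negative exponents. Passing from $\Pi_0$ to $\Pi$ multiplies each $\omega$ by a Laurent monomial. The exponents for $\Pi$ are the integers
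\[
\mu_i^{\iota'}+\nu_k^{\iota'}+\chi_{\iota'}+n+1-i-k\qquad(\iota'\in\mathcal E_\K).
\]
By the balanced inequalities \cite[Lemma 2.6]{JLS}, such an integer is positive exactly when $i+k\leq n$, or when $i+k\leq n+1$ for $\iota'=\bar\iota$ in Case $(\pm)$. The same holds for $\Pi_0$. So $\RL(s,\Pi)$ and $\RL(s,\Pi_0)$ have poles of equal order at $0$. This applies to $\Pi^\gen$ as well, and proves the assertion on $g_\Pi$.

The formula for $\alpha$ also defines an $H$-map $\gamma:\Sigma_0\to\Sigma$ lifting $\alpha$. When $n'=n$, its Schwartz component is the map $\beta^\circ_{\eta,\chi}$ of \cite[Section 2.3]{JLS}. By Lemma \ref{lem:un}, there is a meromorphic function $c(s)$ with
\[
\RZ(s)\circ\gamma=c(s)\,\RZ_0(s).
\]
Restrict this identity to the generic subrepresentations of the standard modules, and divide by $\RL(s,\Pi^\gen)$. Comparison with \eqref{eq:JLS} shows that $c(s)\RL(s,\Pi_0^\gen)/\RL(s,\Pi^\gen)$ takes the value $\Omega_{\xi,\chi}^{-1}$ at $s=0$. Dividing by $\RL(s,\Pi)$ instead, we obtain on all of $\Sigma_0$ that
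\[
\RZ_0^\circ=\Omega_{\xi,\chi}\cdot g_\Pi(0)\cdot\RZ^\circ\circ\gamma .
\]
Since $\gamma$ lifts $\alpha$, this proves (b).

(c) In Case $(-)$, $\tau_0$ is the character $\chi_0$. So $\Lambda_0$ is an invariant pairing between $\pi_0$ and $\pi'_0\otimes\chi_0$. If it is nonzero, then $\wp(\Lambda_0)$ restricts to the Poincar\'e duality pairing of \cite[I.5.1]{BW}, which is perfect. Now apply (a). \qed

\section{Modular symbols and Schubert varieties}

From now on we keep the assumptions of Section \ref{sec:nv}. In Case $(\pm)$ the centres act trivially on $\Pi_0$, and we replace $\bG\supset\bH$ by $\PGL_n^3\supset\PGL_n$. Then $d=\dim\bH=\dim\CB$. Direct images of sheaves are derived, and weights are those of \cite{Sa}.

\subsection{The open orbit}

Let $V$ be the dual of the standard representation of $\GL_n$. In Case $(\pm)$, a point of $\CB$ consists of two flags in $V$ and a line $L$. Write $E_{2i}$ for the $i$-dimensional member of the first flag, and $E_{2i-1}$ for the $(n-i)$-dimensional member of the second. Then $\sigma_t$ corresponds to varying $E_t$ alone, and $E_0=E_{2n-1}=0$. For $0\leq t\leq2n-2$ define a divisor $D_t$ by
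\[
E_t+E_{t+1}\neq V\quad(t\text{ odd}),\qquad E_t+E_{t+1}+L\neq V\quad(t\text{ even}).
\]
The group $\bH$ acts simply transitively on the complement $U$ of these divisors. Fix a basis $e_1,\dots,e_n$ of $V$, put $v=\sum e_i$, and take the base point $o\in U$ given by
\[
E^o_{2i}=\langle e_1,\dots,e_i\rangle,\qquad E^o_{2i-1}=\langle e_{i+1},\dots,e_n\rangle,\qquad L=\C v .
\]
In Case $n'=n-1$, choose the basis so that $\bH$ is the stabilizer of $v$ and $E_1^o$. Then $\CB$ and $U$ are the subvarieties of the above on which $L=\C v$ and $E_1=E_1^o$.

Let $Q\subset\bG$ be the stabilizer of $o$. Let $C_w\subset\CB$ be the $Q$-orbit indexed by $w$, and $X_w$ its closure. Every point of $X_w\cap U$ is $g.o$ for a unique $g\in\GL(V)$ fixing $v$. Thus the smooth projection $\widehat X_w\to X_w$ identifies $Y_w$ with $X_w\cap U$. This explains the restriction map in Theorem \ref{thmC}. Note that $C_w$, $X_w$ and $Y_w$ are the same whether $w$ is regarded in Case $n'=n-1$ or in Case $(\pm)$.

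Let $I=[p,q]$ have cardinality $2a-1$. Let $H_I\subset\GL(V)$ be the stabilizer of $v$ and of all $E_t^o$ with $t\notin I$. The spaces $E^o_{p-1}$ and $E^o_{q+1}$ are nested. Let $R_I$ be their quotient, which has dimension $a$.

\begin{lem}\label{lem:HI}
The map $H_I\to\GL(R_I)$ is an isomorphism. If $I'$ is disjoint from $[p-1,q+1]$, then $H_{I'}$ acts trivially on $R_I$.
\end{lem}

\begin{proof}
An element fixing $v$, $E^o_{2j-1}$ and $E^o_{2j}$ fixes both $e_1+\dots+e_j$ and $e_{j+1}+\dots+e_n$. Write $p=2i+1$ or $p=2i+2$.

For $H_I$ this remark applies to $j\leq i$ and $j>i+a$. So $H_I$ preserves $V_I:=\langle e_{i+1},\dots,e_{i+a+1}\rangle$, fixes the other basis vectors, and fixes $e_{i+1}+\dots+e_{i+a+1}$. The only remaining condition is to preserve the hyperplane $V_I\cap E^o_{q+1}$ ($p$ odd) or $V_I\cap E^o_{p-1}$ ($p$ even). This hyperplane of $V_I$ is complementary to the fixed vector and maps isomorphically to $R_I$.

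For $H_{I'}$ the remark applies to $i<j\leq i+a$. The vectors of the first kind span $R_I$ if $p$ is odd, and those of the second kind span $R_I$ if $p$ is even.
\end{proof}

The wedge product of a basis of $\h$ is an $\bH$-invariant section of the ample anticanonical bundle of $\CB$. It vanishes exactly outside $U$. Apply Lemma \ref{lem:tr} to its powers and pass to the direct limit. We find that
\begin{equation}\label{eq:U}
\Gamma(\CB,\CM)\to\Gamma(U,\CM)\ \text{ is bijective on $\h$-invariants and $\h$-coinvariants.}
\end{equation}
Let $j:U\to\CB$ be the inclusion. The module $\Cd/\Cd\h$ is holonomic, since $\bH$ has finitely many orbits. By \eqref{eq:U} it represents the same functor as $j_!\CO_U$, so
\begin{equation}\label{eq:j}
\Cd/\Cd\h\cong j_!\CO_U .
\end{equation}

\subsection{Localization}

Write the complexified Lie algebra of the real group $\bG(\C)$ as $\g\oplus\g$. The first summand corresponds to $\iota$, and the second is twisted by $X\mapsto-{}^tX$. The maximal compact subgroups $K\supset K_H$ then complexify to the diagonal subgroups, and $\bH(\C)$ has complexified Lie algebra $\h\oplus\h$.

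Let $\CM$ be a coherent $\Cd$-module on $\CB^2$, equivariant for the diagonal action of $\bG$. It is regular holonomic. Put $M:=\Gamma(\CM)$, and let $\CF$ be the $Q$-equivariant perverse sheaf attached to the restriction of $\CM$ to $\CB\times\{o\}$. For $i:C_w\to\CB$ put $\Delta_w:=i_!\Q[l(w)]$, and let $\IC_w$ be its simple quotient. In the usual dictionary \cite{BB81,Vo83}, the Harish-Chandra modules of
\[
\Pi_0\qquad\text{and}\qquad \mathbf S_w:=S_0\hot S'_0\hot\tau_0
\]
correspond to $\CF=\IC_w$ and $\CF=\Delta_w$, with coefficients extended to $\C$. The factor $\tau_0$ is omitted if $n'=n-1$. In Case $(\pm)$, the inducing data show that $\tau_0=\pi_{0,y}$, where $y$ fixes $1$ and reverses $[2,n]$. So $\tau_0$ corresponds to the diagonal of $\BP(V)^2$.

\begin{prp}\label{prp:loc}
Let $\mathrm p:\bG\to\CB$ be the map $g\mapsto g.o$. There are isomorphisms
\begin{align*}
\RH^r(\g\oplus\g,K;M)&\cong\RH^{r-d}(\bG,\mathrm p^*\CF),\\
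\RH^d(\h\oplus\h,K_H;M)=M/(\h\oplus\h)M&\cong\RH^0(U,\CF).
\end{align*}
For $r=d$ they carry the restriction map of Lie algebra cohomology to the restriction from $\bG$ to $\bH\cong U$.
\end{prp}

\begin{proof}
Write $\mathrm p$ also for the map $\bG^2\to\CB^2$. Put $\widetilde M:=\Gamma(\bG^2,\mathrm p^*\CM)$ and $M_U:=\Gamma(U^2,\CM)$. Since $\bH^2\cong U^2$, the restriction $M\to M_U$ factors through $\widetilde M$.

The relative cochain complex of $\widetilde M$ consists of the basic forms for the diagonal action of $\bG$ on $\bG^2$. So it is the algebraic de Rham complex, on the affine variety $\bG$, of the pullback of $\CM$ under $g\mapsto(g.o,o)$. Likewise the cochain complex of $M_U$ for $(\h\oplus\h,K_H)$ is the de Rham complex on $\bH$. By regularity, the proposition holds with $\widetilde M$ and $M_U$ in place of $M$. Applying \eqref{eq:U} in each variable, we see that $M$ and $M_U$ have the same coinvariants.

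It remains to compare $M$ with $\widetilde M$. Their absolute cochain complexes are the global sections of
\[
\wedge^\bullet(\g\oplus\g)^*\otimes\CM\longrightarrow\wedge^\bullet(\g\oplus\g)^*\otimes\mathrm p_*\mathrm p^*\CM ,
\]
and all terms here have no higher cohomology on $\CB^2$. Use the Hochschild-Serre filtration for the bundle of isotropy algebras. On the first page, our map is the tensor product of $\Omega^\bullet\otimes\CM$ with a map of vector bundles whose fibre is
\[
\RH^*(\mathrm{Lie}(Q^2),\C)\to\RH^*_{\rm dR}(Q^2).
\]
Both sides are the cohomology of a Levi factor, so this map is bijective. Hence $\widetilde M/M$ has no $(\g\oplus\g)$-cohomology. It then has no relative cohomology either, since the lowest nonzero relative group would survive in the Hochschild-Serre spectral sequence for $K$.
\end{proof}

The proof of the first isomorphism applies equally to a single group $\GL_k$. It shows that
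\begin{equation}\label{eq:low}
\text{the cohomology of $\pi_{0,y}$ begins exactly in degree }\tbinom k2-l(y).
\end{equation}

\subsection{Standard modules}

An inversion of $w$ is a pair $a<c$ with $w(a)>w(c)$. Call it \emph{mixed} if $a$ and $c$ have different parities. There are $l(w)$ unmixed inversions. By definition, $m(w)$ counts the inversions with $a$ odd and $c$ even. There are equally many with $a$ even and $c$ odd, because $w$ preserves parity. So $w$ has $2m(w)$ mixed inversions.

\begin{prp}\label{prp:wt}
For every $w\in W$ we have $\RH^0(U,\Delta_w)\cong\Q(-m(w))$.
\end{prp}

\begin{proof}
This group is $\RH^{l(w)}(Y_w,Y_w\setminus C_w)$, so we may work in Case $(\pm)$. Since $\h+\mathrm{Lie}(Q)=\g$, the map $\bH\times Q\times\CB\to\CB^2$, $(h,g,x)\mapsto(hx,gx)$, is smooth. Smooth base change and the K\"unneth formula give $j_!j^*i_*\Q=i_*i^*j_!\Q$. By Verdier duality, the proposition is therefore equivalent to
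\begin{equation}\label{eq:N}
N_w:=\RH^{l(w)}(C_w,i^*j_!\Q)\cong\Q(m(w)-l(w)).
\end{equation}

Let $O_w\subset\CB^2$ be the $\bG$-orbit containing $C_w\times\{o\}$, with projections $\mathrm{pr}_1$ and $\mathrm{pr}_2$. The intertwining functors $\CI_w:=\mathrm{pr}_{2*}\mathrm{pr}_1^*[l(w)]$ are right exact for the perverse t-structure. They satisfy $\CI_{\sigma_tw}=\CI_{\sigma_t}\CI_w$ when $\sigma_tw>w$. Put
\[
\CA_w:={}^p\RH^0\,\CI_w(j_!\Q[d]).
\]
By $\bH$-equivariance, $\CA_w|_U$ is the constant sheaf $N_w[d]$.

Let $\CL_w$ be the line bundle of weight $w\rho-\rho$, trivial along $\BP(V)$. The theorem of \cite{BB83} says that $\CI_w$ takes the localization of a module to its derived localization at $\CL_w$, up to tensoring with $\CL_w^{-1}$. By \eqref{eq:j}, the $\Cd$-module underlying $\CA_w$ is thus $\CL_w^{-1}\otimes(\Cd_{\CL_w}/\Cd_{\CL_w}\h)$.

We have $\CL_w\cong\CO(\sum_ta_tD_t)$, where
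\[
a_t:=\tfrac12\bigl(w^{-1}(t+2)-w^{-1}(t+1)-1\bigr).
\]
Indeed, on a line along which only $E_t$ varies, both sides have degree $\frac12(w^{-1}(t+2)-w^{-1}(t))-1=a_{t-1}+a_t$. On a line in $\BP(V)$, both have degree $0=\sum_{t\text{ even}}a_t$. The rational section with this divisor is invariant, because $\PGL_n$ has no nontrivial characters.

Let $\ell\cong\BP^1$ be the line through $o$ along which $E_t$ varies. By Lemma \ref{lem:HI} for $I=\{t\}$, the open set $\bH.\ell$ is $\bH\times^{\mathbb G_m}\ell$. The two fixed points on $\ell$ are its intersections with $D_{t-1}$ and $D_t$. In a local coordinate $z$ at these points, $\CA_w$ is $\Cd/\Cd(z\partial_z-a)$, with $a=a_{t-1}$ and $a=a_t$ respectively. This is the $!$-extension of the constant sheaf if $a\geq0$, and the $*$-extension if $a<0$. The same description then holds for $\CA_w$ as a mixed Hodge module.

Suppose that $\sigma_tw>w$, that is, $w^{-1}(t)<w^{-1}(t+2)$. By right exactness, $N_{\sigma_tw}=\RH^{1-d}(\ell\setminus\{o\},\CA_w)$. There are two possibilities.
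\begin{itemize}
\item The value $w^{-1}(t+1)$ lies between $w^{-1}(t)$ and $w^{-1}(t+2)$. Then $m(\sigma_tw)=m(w)+1$, and both extensions are of type $!$. So
\[
N_{\sigma_tw}=N_w\otimes\RH^1(\mathbb A^1,\text{two points})=N_w .
\]
\item It does not. Then $m(\sigma_tw)=m(w)$, and there is one extension of each type. So
\[
N_{\sigma_tw}=N_w\otimes\RH^1(\mathbb G_m,\text{one point})=N_w(-1).
\]
\end{itemize}
Since $N_1=\Q$, induction on the length proves \eqref{eq:N}.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}(a)}

By Propositions \ref{prp:loc} and \ref{prp:wt}, the Harish-Chandra module of $\mathbf S_w$ has a one-dimensional space of coinvariants. The functional $\RZ_0^\circ$ is nonzero and factors through $\mathbf S_w$. In Case $(\pm)$ this holds because $\tau_0$ is the quotient of the Schwartz space by the action of the centre \cite[Proposition 2.1]{JLS}.

Hence every invariant functional on the Harish-Chandra module of $\Pi_0$ is a multiple of $\RZ^\circ_0$, and in particular is continuous. So $\Hom_H(\Pi_0,\C)$ is dual to $\RH^0(U,\IC_w)\otimes\C=\IH^l(Y_w)\otimes\C$. Since $U$ is affine, $\IH^l(Y_w)$ is a quotient of $\RH^0(U,\Delta_w)=\Q(-m(w))$.

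The proof of Theorem \ref{thmA}(a) applies also to $\mathbf S_w$ and its translate. So for any weights, all elements of $\Hom_H(\Pi,\C)$ are multiples of $\RZ^\circ$, as asserted in Theorem \ref{thmB}. By Theorem \ref{thmA}(a) and Proposition \ref{prp:loc}, $\wp_\Pi\neq0$ if and only if
\[
\IH^l(\mathrm p^{-1}(X_w))\to\IH^l(Y_w)
\]
is nonzero. It remains to see that $\mathrm p^{-1}(X_w)$ and $\widehat X_w$ give the same image in $\IH^*(Y_w)$.

If $n'=n-1$, then $\mathrm p^{-1}(X_w)$ is a retract of $\widehat X_w$ over $X_w$, by $(g,g')\mapsto(g,g'|_{E_1^o})$. It contains $Y_w$, so the images agree.

In Case $(\pm)$ we have $\mathrm p^{-1}(X_w)=(\widehat X_w/\mathbb G_m^2)\times P$, where $P$ is isomorphic to the stabilizer of $v$ in $\GL(V)$. The map $\RH^*(\GL(V))\to\RH^*(P)$ is onto. By Leray-Hirsch, $\IH^*(\widehat X_w)$ is generated over $\RH^*(\GL(V)^2)$ by $\IH^*(\widehat X_w/\mathbb G_m^2)$. So both images are the $\RH^*(P)$-span of the image of $\IH^*(\widehat X_w/\mathbb G_m^2)$. \qed

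\section{Proof of the non-vanishing criteria}

In this section we prove Theorem \ref{thmC}(b) and Theorem \ref{thmB}. By Theorem \ref{thmA}(a) we may take trivial coefficients.

\subsection{Segmental permutations}

We prove Theorem \ref{thmB}(a). Let $w=w_{I_1}\cdots w_{I_r}$ be segmental. The lengths of the factors add. So $X_w$ consists of the end points $x=x_r$ of the sequences $o=x_0,x_1,\dots,x_r$ in which $x_c$ differs from $x_{c-1}$ only in the $E_t$ with $t\in I_c$.

As the intervals are disjoint, $x$ determines each $x_c$ algebraically. As they are non-adjacent, the equation of any $D_t$ involves at most one of them. Hence $x\in U$ if and only if all $x_c\in U$. It follows that multiplication is an isomorphism
\[
H_{I_1}\times\dots\times H_{I_r}\xrightarrow{\ \sim\ }Y_w .
\]

The two subspaces defining $R_{I_c}$ belong to one of the two flags and are constant on $X_w$. The corresponding component of $(g,g')\in\widehat X_w$ therefore acts on $R_{I_c}$. This defines a morphism $\widehat X_w\to\prod_c\GL(R_{I_c})$. By Lemma \ref{lem:HI}, it restricts to an isomorphism on $Y_w$.

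Thus $Y_w$ is smooth and $\RH^*(\widehat X_w)\to\RH^*(Y_w)$ is onto. This map factors through $\IH^*(\widehat X_w)$. Finally, a connected complex reductive group has nonzero cohomology in the degree equal to its dimension, which here is $\dim Y_w=l(w)$. Theorem \ref{thmC}(a) gives $\wp_\Pi\neq0$. \qed

\subsection{A bound for the weights}

Let $X'_w\subset X_w$ be the open set on which the two flags are opposite. The proof of the next lemma moves letters from one word to the other, a device familiar from double Bott-Samelson cells \cite{SW}.

\begin{lem}\label{lem:pure}
The weights of $\IH^r(X'_w)$ are at most $r$.
\end{lem}

\begin{proof}
Let $\mathbf a$ be a word in the even $\sigma_t$ and $\mathbf a'$ a word in the odd $\sigma_t$. Consider the product of their Bott-Samelson varieties based at $o$. Let $Z(\mathbf a,\mathbf a')$ be the open subset on which the two final flags are opposite. By the decomposition theorem, it suffices to bound the weights of $\RH^r(Z(\mathbf a,\mathbf a'))$.

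Let $Z^*\supset Z(\mathbf a,\mathbf a')$ be defined by dropping the one condition $E_{2i-1}\oplus E_{2i}=V$. On $Z^*$, the choices of $E_{2i-1}$ and of $E_{2i}$ are both lines in the plane $E_{2i-3}\cap E_{2i+2}$, and the dropped condition says that these lines differ. Hence $Z(\mathbf a,\mathbf a'\sigma_{2i-1})$ and $Z(\mathbf a\sigma_{2i},\mathbf a')$ are both $\mathbb A^1$-bundles over $Z^*$. They have the same cohomology, so we may assume that $\mathbf a'$ is empty.

Then $Z(\mathbf a,\emptyset)$ is proper over a big cell of $\CB_n$. A cocharacter of the diagonal torus acts on both spaces and contracts the cell to a point. So $Z(\mathbf a,\emptyset)$ has the cohomology of the projective fibre over this point, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(b)]
Over $X'_w$ the two flags split $V$ into lines $V_1,\dots,V_n$, with $V_i=\C e_i$ at $o$. Let $v_i\in V_i$ be the component of $v$. It vanishes exactly on $D_{2i-2}$. If $i$ is not counted by $b(w)$, then $E_{2i-2}$ and $E_{2i-1}$ are constant on $X_w$, so $v_i$ vanishes nowhere. Therefore
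\[
T:=\{(g,g)\in\widehat X_w: ge_i=v_i\text{ for all $i$ not counted by }b(w)\}
\]
is a $\mathbb G_m^{b(w)}$-torsor over $X'_w$. It contains $Y_w$.

By Lemma \ref{lem:pure} and $b(w)$ applications of the Gysin sequence, $\IH^l(T)$ has weights at most $l+b(w)$. If $\wp_\Pi\neq0$, then $\IH^l(T)$ maps onto $\IH^l(Y_w)=\Q(-m(w))$. Hence $2m(w)\leq l+b(w)$.
\end{proof}

\subsection{Poles of the L-factor}

In both of our cases
\[
\RL(s,\Pi_0)=\prod_{i\leq n,\ k\leq n'}\Gamma_\C\bigl(s+\max\{n+1-i-k,\ u(i)+u'(k)-n\}\bigr).
\]
So its pole at $s=0$ has order $m(w)$.

\begin{lem}\label{lem:star}
Suppose that $\Hom_H(\Pi_0,\C)\neq0$. For every unmixed inversion $a<a'$ of $w$, there is a $c$ of the other parity with $a<c<a'$ and $w(a)>w(c)>w(a')$.
\end{lem}

\begin{proof}
Put $x:=w\cdot(a\ \,a')$, so that $x<w$ in the Bruhat order. Counting mixed inversions shows that $m(w)-m(x)$ is the number of such $c$. Suppose that this number is zero.

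Verma's embedding theorem gives $\Delta_x\hookrightarrow\Delta_w$. So $\mathbf S_x$ is a proper subrepresentation of $\mathbf S_w$, obtained from an inclusion of standard modules in one factor. The Whittaker functional restricts nontrivially along this inclusion. The two L-factors have poles of the same order at $0$. Hence $\RZ^\circ_0$ restricts to a nonzero multiple of the normalized integral of $\mathbf S_x$, which is nonzero.

But $\mathbf S_x$ lies in the kernel of $\mathbf S_w\to\Pi_0$, and by hypothesis $\RZ_0^\circ$ factors through $\Pi_0$. This is a contradiction.
\end{proof}

We will also use an identity from \cite{DG}: if $y$ avoids $321$, then
\begin{equation}\label{eq:DG}
\textstyle\sum_i|y(i)-i|=2l(y).
\end{equation}
Indeed, $y(i)-i$ is the number of inversions $(i,\cdot)$ minus the number of inversions $(\cdot,i)$, and one of these two numbers is zero.

\subsection{The parabolic case}\label{sec:par}

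We prove Theorem \ref{thmB}(b). By hypothesis, one parity class in $[1,2n]$ splits into runs $\{p,p+2,\dots,q\}$, each of which is reversed by $w$. Call the intervals $[p,q]$ \emph{blocks}.

First assume only that $\Hom_H(\Pi_0,\C)\neq0$. Apply Lemma \ref{lem:star} to neighbouring elements of a run. It shows that $w$ reverses each whole block. The remaining positions $c_1<\dots<c_r$ have the other parity, and there is exactly one block between two consecutive ones. Write $w(c_i)=c_{y(i)}$ with $y\in\fS_r$.

If $i<k$ is an inversion of $y$, then by Lemma \ref{lem:star} some block lies both between $c_i$ and $c_k$ and between $c_{y(k)}$ and $c_{y(i)}$. This forces $y(i)>i$ and $y(k)<k$. The middle entry of a pattern $321$ would have to satisfy both inequalities. So $y$ avoids $321$.

We now compute $2m(w)-l(w)$, the number of mixed inversions minus the number of unmixed ones. Let a block $J$ have $2a_J-1$ elements. The pairs inside $J$ contribute
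\[
a_J(a_J-1)-\tbinom{a_J}2-\tbinom{a_J-1}2=a_J-1 .
\]
The map $c_i\mapsto c_{y(i)}$ crosses $|y(i)-i|$ blocks, and each crossed block $J$ contributes $a_J-(a_J-1)=1$. The pairs $(c_i,c_k)$ contribute $-l(y)$. By \eqref{eq:DG},
\[
2m(w)-l(w)=\sum_J(a_J-1)+l(y).
\]

The blocks crossed by some $c_i$ correspond to the simple reflections occurring in $y$. Let $e$ be their number. The set $\mathrm{supp}(w)$ is the union of the intervals $[p-1,q-1]$ for the crossed blocks and $[p,q-2]$ for the others. The nonempty ones are pairwise disjoint, non-adjacent, and of odd cardinality. An interval of cardinality $2a-1$ meets exactly $a$ of the pairs $\{2i-2,2i-1\}$. Hence
\[
b(w)=\sum_J(a_J-1)+e .
\]

Now assume that $\wp_\Pi\neq0$. Theorem \ref{thmC}(b) gives $l(y)\leq e$, so $y$ is a product of distinct simple reflections. Then $w$ is the product of the reversals of the uncrossed blocks $[p,q]$ and the reversals of $[p-1,q+1]$ for the crossed blocks, the latter taken in the order of a reduced word of $y$. So $w$ is segmental. The converse is Theorem \ref{thmB}(a). \qed

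\subsection{The generic case}

We prove Theorem \ref{thmB}(c). Here all blocks are single points. The permutation $y$ of Section \ref{sec:par} is $u$ or $w_nu'w_n$, and the patterns $321$ and $3412$ are unchanged by conjugation with the longest element.

In this case $w$ is segmental exactly when $y$ is a product of distinct simple reflections. By \cite{Te}, this is equivalent to avoiding $321$ and $3412$. This proves the assertion on $\wp_\Pi$. We have also seen that $y$ avoids $321$ if $\Hom_H(\Pi_0,\C)\neq0$.

Conversely, suppose that $y$ avoids $321$. There are $\sum_i|y(i)-i|$ mixed inversions, so $m(w)=l:=l(w)$ by \eqref{eq:DG}. Thus $\RH^0(U,\Delta_w)$ has weight $2l$. The kernel of its map to $\IH^l(Y_w)$ comes from the cohomology of $\IC_w$ restricted to $Y_w\setminus C_w$.

On a cell $C_x$ with $x<w$, the $r$-th cohomology sheaf of $\IC_w[-l]$ is constant, has weights at most $r$, and vanishes unless $r<l-l(x)$. The groups $\RH^*(Y_x,Y_x\setminus C_x)$ have weights at most $2\dim Y_x=2l(x)$. So all weights coming from $Y_w\setminus C_w$ are less than $2l$, and the kernel is zero. Therefore $\IH^l(Y_w)\neq0$, and Theorem \ref{thmC}(a) gives $\Hom_H(\Pi,\C)\neq0$. \qed

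\subsection{Existence of partners}

We prove Theorem \ref{thmB}(d). Write the contragredient of $\pi'_0$ as $\pi_{0,y}$ with $y\in\fS_{n-1}$. Define $u\in\fS_n$ by $u(1)=n$ and $u(i+1)=y(i)$. Then
\[
r:=\tbinom n2-l(u)=\tbinom{n-1}2-l(y).
\]

Let $P\subset\GL_n(\C)$ be the upper triangular parabolic subgroup of type $(n-1,1)$. Let $J$ be the unnormalized induction of $\pi_{0,y}\otimes\mathbf 1$ from $P$. In normalized terms the last inducing character is $|\cdot|_\C^{(n-1)/2}$, and its exponent exceeds all the others. So $J$ embeds in the principal series whose unique irreducible subrepresentation is its Langlands subquotient $\pi_{0,u}$. The other constituents of that principal series are of the form $\pi_{0,x}$ with $x<u$.

By \eqref{eq:low}, the map $\RH^r_{\rm ct}(\GL_n(\C);\pi_{0,u})\to\RH^r_{\rm ct}(\GL_n(\C);J)$ is therefore onto. Evaluation at the identity induces the map
\[
\RH^r_{\rm ct}(\GL_n(\C);J)=\RH^r_{\rm ct}(P;\pi_{0,y})\to\RH^r_{\rm ct}(H;\pi_{0,y}).
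\]
This is also onto, because $H$ is a retract of $P$, and its target is nonzero by \eqref{eq:low}. So the $H$-map $\pi_{0,u}\to\pi_{0,y}$ is nonzero on cohomology. By Poincar\'e duality, the corresponding functional on $\pi_{0,u}\hot\pi'_0$ has a nonzero modular symbol. \qed

\end{document}
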